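\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definitions}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\qed}{\hspace*{\fill} $\Box$}
\newcommand{\C}{{\cal C}}
\newcommand{\SF}{{\cal SF}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tow}{\mathrm{tow}}

\title{Testing every property on a hereditary class of scale-free multigraphs takes either an almost constant or a linear number of queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Newman and Sohler proved that every property is testable with a constant number of queries on hyperfinite bounded-degree graphs, and Ito extended this to a class of scale-free multigraphs.
We determine how far such universal testers can reach.
Take any hereditary class and restrict it to its scale-free members with power-law exponent greater than two.
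We show that either every property is testable with $O(\log\log\cdots\log n)$ queries, for any fixed number of logarithms, or some property requires $\Omega(n)$ queries for infinitely many $n$.
The first case holds exactly when the bounded-degree members can be cut into pieces of logarithmic size by deleting $o(n)$ edges.
The gap is optimal, and the first case includes classes that are not hyperfinite.
We also prove a quantitative converse of the Newman--Sohler theorem.
For example, a bounded-degree class closed under induced subgraphs and disjoint unions has universal testers with $2^{\mathrm{poly}(1/\epsilon)}$ queries if and only if it has strongly sublinear separators.
The main tool is a way to store $\Omega(n)$ bits in the isomorphism type of an induced subgraph of an arbitrary bounded-degree small-set expander, robustly against edits.
\end{abstract}

\section{Introduction}

A very large network can often be inspected only at a few places, and we would like to know what such an inspection reveals.
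Property testing makes this question precise.
A tester queries a graph and has to distinguish graphs with a given property from graphs that are far from having it.

The answer depends on the model.
For dense graphs, the properties testable with a constant number of queries have been characterized~\cite{AFNS}.
In the bounded-degree model~\cite{GR}, a property as simple as 3-colorability needs a linear number of queries~\cite{BOT}.
The situation improves when the input is {\em hyperfinite}, that is, when deleting a few edges leaves only small components.
Following \cite{BSS,CSS,HKNO}, Newman and Sohler~\cite{NS} showed that on such inputs {\em every} property is testable with a constant number of queries.
We call a result of this form a {\em universal} testing result.

Networks found in practice have power-law degrees and no degree bound, so they belong to the general graph model.
Ito~\cite{Ito} proved a universal result in that model for hierarchical scale-free multigraphs with exponent greater than two, and asked for wider classes.
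His proof also goes through hyperfiniteness.
This leaves open whether hyperfiniteness is a limitation of the method or of the problem.
One might hope that a budget of $\log n$, $\sqrt n$ or $n/\log n$ queries would give universal testers on much richer classes of networks.

We answer this for all hereditary classes (Theorem~\ref{th:gap}):

\begin{quote}
{\em If every property is testable with $o(n)$ queries on the scale-free members of a hereditary class, then every property is testable there with $O(\log\log\cdots\log n)$ queries. This happens exactly when the graphs can be cut cheaply into pieces of logarithmic size.}
\end{quote}

\subsection{Definitions}

A {\em graph} is a finite undirected multigraph without loops, and $n$ is its number of vertices.
Degrees count parallel edges.
For a vertex set $X$, we write $d_G(X)$, or $d(X)$, for the number of edges with exactly one end in $X$.
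The length of a shortest path from $u$ to a vertex or vertex set $Z$ is $\ell_G(u,Z)$.
As in \cite{Ito}, $G|D$ is obtained from $G$ by deleting the edges at vertices of degree greater than $D$.
A degree bound $D$ is always at least $2$.

Classes and properties are families of graphs closed under isomorphism.
A class is {\em hereditary} if it is closed under induced subgraphs, and {\em additive} if it is closed under disjoint unions.

We put $\log x=\max\{1,\log_2 x\}$.
Its $j$-fold iterate is $\log^{(j)}x$, whereas $\log^j x$ means $(\log x)^j$.
Let $\tow_0(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.
A function $F$ is {\em elementary} if there is an $h$ with $F(x)\le\tow_h(x)$ for all $x\ge1$.
The parameters $\epsilon$ and $\phi$ lie in $(0,1]$.

\begin{df}[distance and testers]
For $n$-vertex graphs $G$ and $G'$, $\dist(G,G')$ is $1/n$ times the least number of edge insertions and deletions that make $G$ isomorphic to $G'$.
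The graph $G$ is {\em $\epsilon$-far} from a property $P$ if $\dist(G,G')>\epsilon$ for every $n$-vertex $G'\in P$.

An algorithm knows $n$ and may query the degree of a vertex, its $i$th neighbor, or the number of edges between two vertices.
It is an {\em $\epsilon$-tester} for $P$ on a class $\C$ if, with probability at least $2/3$, it accepts each input in $\C\cap P$ and rejects each input in $\C$ that is $\epsilon$-far from $P$.

Let $Q_\C(n,\epsilon)$ be the least $q$ such that every property has an $\epsilon$-tester with $q$ queries on the $n$-vertex members of $\C$.
Let $Q_\C(\epsilon)=\sup_n Q_\C(n,\epsilon)$.
\end{df}

As in \cite{Ito,NS}, only queries are counted, and testers may be nonuniform.

\begin{df}[scale-free graphs~\cite{Ito}]
For $c,\gamma>1$, the class $\SF(c,\gamma)$ consists of the graphs that have at most $cni^{-\gamma}$ vertices of degree $i$, for every $i\ge2$.
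\end{df}

\begin{df}[hyperfinite and log-hyperfinite]
A graph is {\em $(k,\epsilon)$-hyperfinite} if its vertices can be partitioned into parts of size at most $k$ with at most $\epsilon n$ edges between different parts.
Let $\rho_\C(\epsilon)$ be the least $k$ such that all members of $\C$ are $(k,\epsilon)$-hyperfinite.
The class $\C$ is {\em hyperfinite}~\cite{Elek} if $\rho_\C(\epsilon)<\infty$ for every $\epsilon$.

We call $\C$ {\em log-hyperfinite} if for every $D$ and $\epsilon$ there is a $k$ such that every $n$-vertex member of maximum degree at most $D$ is $(\max\{k,\log n\},\epsilon)$-hyperfinite.
\end{df}

\begin{df}[expanders]
A nonempty graph is a {\em $(K,\phi)$-expander} if $d(X)\ge\phi|X|$ for every vertex set $X$ with $|X|\le K$.
\end{df}

Every component of a $(K,\phi)$-expander has more than $K$ vertices.
A disjoint union of $(K,\phi)$-expanders is again a $(K,\phi)$-expander.

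\subsection{Our contribution and related work}

Our main theorem is the following.

\begin{thm}\label{th:gap}
Let $\C$ be a hereditary class and let $\gamma>2$.
\begin{itemize}
\item[(a)] If $\C$ is log-hyperfinite, then $Q_{\C\cap\SF(c,\gamma)}(n,\epsilon)=O(\log^{(j)}n)$ for all fixed $c$, $\epsilon$ and $j$.
\item[(b)] Otherwise there are $c$, $\epsilon$ and a property $P$ such that, for infinitely many $n$, every $\epsilon$-tester for $P$ on $\C\cap\SF(c,\gamma)$ makes more than $\epsilon n$ queries.
The hard inputs have bounded degree.
\end{itemize}
\end{thm}

Graphs of maximum degree at most $D$ lie in $\SF(D^\gamma,\gamma)$, so the theorem covers all hereditary classes in the bounded-degree model.
Some closure assumption is needed, since a class with one graph of each order needs no queries.
Some assumption on the degrees is needed too: for forests, the complexity lies between $\Omega(\sqrt{\log n})$ and $\mathrm{polylog}(n)$~\cite{KY}.

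The bound in (a) cannot be replaced by a constant, nor by any other single function that grows more slowly than all iterated logarithms.

\begin{thm}\label{th:optimal}
Let $f(n)=O(\log^{(j)}n)$ for every $j$.
There is an additive, subgraph-closed class $\C$ of maximum degree $3$ that is log-hyperfinite but not hyperfinite, and satisfies $Q_\C(n,1/2)>f(n)$ for infinitely many $n$.
\end{thm}

Once the dependence on $\epsilon$ is elementary, hyperfiniteness is exactly the right condition.

\begin{thm}\label{th:converse}
For a hereditary class $\C$ of bounded degree, the following are equivalent.
\begin{itemize}
\item[(i)] $Q_\C(n,\epsilon)\le F(1/\epsilon)\,n/\log n$ for some elementary $F$ and all $n,\epsilon$.
\item[(ii)] $Q_\C(\epsilon)$ is an elementary function of $1/\epsilon$.
\item[(iii)] $\rho_\C(\epsilon)$ is an elementary function of $1/\epsilon$.
\end{itemize}
If these hold and $\C$ is additive, then there is a constant $b$ such that for all $\epsilon\le1/2$,
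\begin{equation}\label{eq:tight}
\rho_\C(\epsilon)\le\epsilon^{-b}\log\big(2+Q_\C(\epsilon^b)\big)
\quad\mbox{and}\quad
\log Q_\C(\epsilon)\le\epsilon^{-b}\rho_\C(\epsilon^b)^2 .
\end{equation}
\end{thm}

Thus, up to polynomial changes, the logarithm of the query complexity is the size of the pieces.
In particular, for additive hereditary classes of bounded degree, $Q_\C(\epsilon)\le2^{\mathrm{poly}(1/\epsilon)}$ holds if and only if $\rho_\C(\epsilon)\le\mathrm{poly}(1/\epsilon)$.
The latter is equivalent to having balanced separators of size $O(n^{1-\alpha})$ for some $\alpha>0$.
One direction of this equivalence is recursive separation~\cite{LT}, and the other follows by taking $\epsilon$ to be a small negative power of $n$.

Theorems~\ref{th:gap} and \ref{th:converse} rest on a statement about a single graph.

\begin{thm}\label{th:lower}
There is an absolute constant $a$ with the following property.
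Let $\beta=(\phi/D)^a$, and let $G$ be an $n$-vertex $(K,\phi)$-expander of maximum degree at most $D$, where $K\ge\beta^{-1}\log n$.
Then there are an integer $m\in[n/2,n]$ and a property $P$ such that every $\beta$-tester for $P$ on the $m$-vertex induced subgraphs of $G$ makes more than $\beta n$ queries.
\end{thm}

Only sets of logarithmic size have to expand, and nothing is assumed about girth or symmetry.
For instance, $G$ may consist of many copies of one vertex-transitive graph.

Theorem~\ref{th:gap} also limits what can be expected for standard network models.
Suppose that $\C$ contains arbitrarily large $(n/2,\phi)$-expanders in which the vertices of degree greater than some fixed $D$ meet at most $\phi n/4$ edges.
Partitioning the other vertices into parts of size at most $n/2$ cuts at least $\phi n/2-\phi n/4$ edges, so $\C$ is not log-hyperfinite.
Preferential attachment graphs with at least two edges per new vertex have this form with high probability~\cite{BRST,MPS}.
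Hence no hereditary class that contains them has sublinear universal testers.

\paragraph{Related work}
Besides \cite{Ito,NS}, universal testers with polylogarithmic query complexity are known for forests~\cite{KY} and outerplanar graphs~\cite{BKN}.
For bounded-degree planar graphs, Basu, Kumar and Seshadhri~\cite{BKS} proved the tight bound $\exp(\Theta(\epsilon^{-2}))$.
The inequalities (\ref{eq:tight}) hold far more generally, but they do not recover that exponent.

The closest earlier converse is due to Fichtenberger, Peng and Sohler~\cite{FPS}: every infinite testable property of bounded-degree graphs contains an infinite hyperfinite subproperty.
They use a compactness argument of Alon (see \cite{Lovasz}), which also shows that an additive class of bounded degree with constant-query universal testers is hyperfinite.
That argument gives no bound on $\rho_\C$, and it does not apply when the number of queries grows with $n$.

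Individual properties can have essentially any query complexity~\cite{GKNR}, in contrast to Theorem~\ref{th:gap}.
Goldreich and Wigderson~\cite{GW} transfer lower bounds from strings to graphs by constructing graphs that are robustly asymmetric.
Our lower bound is a transfer of this kind, but it has to work inside a given graph that may have many automorphisms.
Its last step, the use of a code with large dual distance, is standard~\cite{BHR}.
Graphs that are hard to decompose although all their subgraphs expand poorly were constructed in \cite{LMRRS,MS}.
Theorem~\ref{th:optimal} concerns a much slower scale and uses a different construction.
Our upper bound follows the scheme of \cite{HKNO,NS}.
We include its proof because we need explicit bounds when the pieces grow with $n$.

\section{Expansion and a Linear Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{th:lower}.
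We divide $G$ into cells, and write a symbol in each cell by deleting a few of its vertices.
Suppose that two words give nearly isomorphic graphs.
We show that most of the cells can then be located in the other graph from a short description, after which their symbols can be read.
The description is shorter than the symbols, so few words can be confused with any given one.

Fix $G$ as in the theorem.
Put $\kappa=D/\phi\ge2$, and let $t$ be the power of two with $\kappa^{100}\le t<2\kappa^{100}$.
Set
$$
\lambda=t^2,\qquad R=\lceil\kappa\log(2\lambda)\rceil\le4\kappa\log t,\qquad \delta=t^{-10}.
$$
We take $a=1111$, so that $\beta\le t^{-11}$ and $n>K\ge t^{11}\log n$.

If a ball has at most $K$ vertices, then increasing its radius by one multiplies its size by at least $1+1/\kappa$.
Since $(1+1/\kappa)^R\ge2\lambda$, every ball of radius $R$ has more than $\lambda$ vertices.

\subsection{Roots, ranks, and cells}

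Choose a vertex set $Z$ that minimizes
$$
\lambda|Z|+\sum_{v\in V(G)}\ell_G(v,Z),
$$
and call its members {\em roots}.
The {\em depth} of $v$ is $\ell_G(v,Z)$.
For a root $z$, let $A_z$ be the set of vertices for which $z$ is one of the nearest roots.

\begin{lm}\label{lm:roots}
Every depth is at most $2R$, and $|A_z|\le D\lambda+1$ for every root $z$.
\end{lm}

\noindent{\em Proof}:
Suppose that $v$ has depth at least $2R+1$.
Adding $v$ to $Z$ lowers the depth of every vertex within distance $R$ of $v$.
There are more than $\lambda$ such vertices, which contradicts the choice of $Z$.

Let $u$ be a neighbor of $z$.
Adding $u$ to $Z$ lowers the depth of each vertex of $A_z$ that has a shortest path to $z$ through $u$.
So there are at most $\lambda$ such vertices for each of the at most $D$ neighbors.
\qed\\

We need a rule for breaking ties between roots that takes few bits per root to describe.

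\begin{lm}\label{lm:ranks}
The roots can be given ranks in $\{1,\ldots,t^3\}$ so that, for every vertex, exactly one of its nearest roots has the least rank.
\end{lm}

\noindent{\em Proof}:
Call a vertex {\em claimed} once it lies in $A_z$ for some ranked root $z$.
In round $i=1,2,\ldots$, take a maximal set of unranked roots $z$ for which the unclaimed parts of the sets $A_z$ are pairwise disjoint.
Give these roots rank $i$.
In the round in which a vertex becomes claimed, exactly one root claims it.
This gives the required uniqueness.

If an unranked root $z$ is not chosen in a round, then by maximality the unclaimed part of $A_z$ shrinks.
The vertex $z$ stays unclaimed until $z$ is ranked.
Hence its rank is at most $|A_z|\le t^3$.
\qed\\

The {\em cell} $C_z$ consists of the vertices whose nearest root of least rank is $z$.
For $v\in C_z\setminus\{z\}$, choose as its parent the next vertex $u$ on a shortest path to $z$.
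The nearest roots of $u$ include $z$ and are all nearest roots of $v$, so $u\in C_z$.
This defines a spanning tree of $C_z$ rooted at $z$, whose levels are given by the depth.
Two cells are {\em adjacent} if an edge of $G$ joins them.

\begin{lm}\label{lm:cells}
Every cell has at least $\lambda/(4R+1)$ and at most $t^3$ vertices, and is adjacent to at most $t^3$ cells.
\end{lm}

\noindent{\em Proof}:
The upper bounds follow from $D(D\lambda+1)\le t^3$.
Since $|C_z|\le K$, some edge leaves $C_z$.
Thus another root lies within distance $4R+1$ of $z$.
Removing $z$ from $Z$ raises only the depths in $C_z$, each by at most $4R+1$.
The choice of $Z$ gives $(4R+1)|C_z|\ge\lambda$.
\qed

\subsection{Pruning and profiles}

A {\em pruning} of a cell is obtained by deleting some non-root vertices together with all their descendants in the tree of the cell.
Its {\em profile} lists the number of surviving vertices at each depth.

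\begin{lm}\label{lm:prune}
Every cell $C$ has $M=t^{11}$ prunings with pairwise different profiles, all of which delete the same number of vertices.
This number is at most $|C|/(8\kappa)$.
\end{lm}

\noindent{\em Proof}:
By Lemmas~\ref{lm:roots} and \ref{lm:cells}, some level $h$ of the tree has at least $\lambda/(15R^2)$ vertices.
Put $w=\lambda/(15R^2D^{14})$.
Using $D\le\kappa$, $\kappa^{100}\le t$ and $t\ge2^{100}$, we get
$$
w\ge\frac{t^2}{240\,\kappa^{16}\log^2t}\ge224\,\kappa t .
$$
A vertex has at most $D$ children.
Hence $h\ge14$, and each of the levels $h,h-1,\ldots,h-13$ has at least $w$ vertices.

Call a vertex {\em light} if its subtree has at most $2|C|/w$ vertices.
The subtrees of one level are disjoint, so each of these $14$ levels has at least $w/2\ge14t$ light vertices.
Go through the levels from the deepest one upward.
On each level, select $t$ light vertices that are not ancestors of previously selected vertices.
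This is possible because at most $13t$ vertices of the level are excluded.
The selected vertices have disjoint subtrees, of total size at most $28t|C|/w\le|C|/(8\kappa)$.

For $u\in\{1,\ldots,t\}^{14}$, delete the subtrees of the first $u_i$ selected vertices on the $i$th of these levels, for each $i$.
If $u\ne u'$, consider the shallowest level on which they differ.
The two prunings leave different numbers of vertices on that level.
So we have $t^{14}$ different profiles.
The number of deleted vertices takes at most $t^3$ values, and hence $t^{11}$ of the prunings share one value.
\qed\\

Since $M$ is a power of two, we may index the $M$ prunings of each cell by the field $\mathbb F$ with $M$ elements.
For $x\in\mathbb F^Z$, let $G_x$ be the induced subgraph of $G$ obtained by applying pruning $x_z$ to $C_z$ for every $z$.
All the graphs $G_x$ have the same number $m\ge n/2$ of vertices.

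\begin{lm}\label{lm:read}
Let $y\in\mathbb F^Z$ and $Z'\subseteq Z$.
Let $H$ be the subgraph of $G_y$ induced by the pruned cells of the roots in $Z'$.
If each vertex of $H$ is assigned to the root of least rank among the roots of $Z'$ nearest to it in $H$, then it is assigned to the root of its own cell, and its distance in $H$ to that root is its depth.
\end{lm}

\noindent{\em Proof}:
Let $v\in C_z$ be a vertex of $H$.
Its tree path survives, so $\ell_H(v,z)=\ell_G(v,Z)$.
For any other $z'\in Z'$ we have $\ell_H(v,z')\ge\ell_G(v,z')\ge\ell_G(v,Z)$.
If equality holds throughout, then $z'$ is a nearest root of $v$ in $G$, and so it has a greater rank than $z$.
\qed\\

The next lemma is the main step.
We use the standard estimate that a set of at most $n$ elements has at most $2^{2\sqrt p\,n}$ subsets of size at most $pn$, for $p\le1/2$.

\begin{lm}\label{lm:count}
For every $x\in\mathbb F^Z$, at most a fraction $2^{-n/t^3}$ of all $y\in\mathbb F^Z$ satisfy $\dist(G_x,G_y)\le\delta$.
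\end{lm}

\noindent{\em Proof}:
Take such a $y$, and a bijection $\pi:V(G_y)\to V(G_x)$ that preserves the number of edges on all but at most $\delta n$ pairs of vertices.
Let $X$ be the union of the cells that contain a vertex of an exceptional pair.
Then $|X|\le2\delta t^3n=2t^{-7}n\le n/(8\kappa)$.
Let $Y=V(G)\setminus V(G_y)$, so that $|Y|\le n/(8\kappa)$.

The map $\pi$ is an isomorphism from $H_0=G-X-Y$ onto an induced subgraph of $G_x$.
Each component of $H_0$ is a union of pruned cells.
If a component $W$ has at most $K$ vertices, then at least $\phi|W|$ edges of $G$ join it to $X\cup Y$.
So these components together have at most $D|X\cup Y|/\phi\le n/4$ vertices.

Let $H$ be the union of the components of $H_0$ with more than $K$ vertices.
Let $Z'$ be its set of roots and $N=|Z'|$.
Then $H$ has at least $n/2$ vertices, and therefore
\begin{equation}\label{eq:N}
N\ge n/(2t^3).
\end{equation}

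We now describe $y$ to a decoder who knows $x$, the graph $G$, its cells and their prunings.
For a given $N$, the description has five parts.
\begin{enumerate}
\item The set $\pi(X\setminus Y)$.
There are at most $2^{2\sqrt2\,t^{-3.5}n}\le2^{n/t^3}$ possibilities.
By deleting this set from $G_x$ and keeping the components with more than $K$ vertices, the decoder obtains $\pi(H)$.

\item The unordered set $\pi(Z')$, together with the rank of the preimage of each of its elements.
By (\ref{eq:N}) there are at most $\binom nN t^{3N}\le(2et^6)^N$ possibilities.
By Lemma~\ref{lm:read}, the decoder can now divide $\pi(H)$ into the images of the pruned cells and compute their profiles.
It does not yet know which cell of $G$ each image comes from.

\item For each component of $\pi(H)$, the root of $G$ corresponding to its first image cell, in a fixed order.
There are at most $n/K$ components, and hence at most $n^{n/K}\le2^{n/t^3}$ possibilities.

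\item The roots corresponding to the other image cells.
The decoder visits these in a fixed breadth-first order, so each is joined by an edge to an image cell that has already been identified.
The two corresponding cells of $G$ are adjacent.
By Lemma~\ref{lm:cells} there are at most $t^{3N}$ possibilities in all.
The profiles now determine $y_z$ for every $z\in Z'$.

\item The coordinates $y_z$ for $z\notin Z'$.
There are $M^{|Z|-N}$ possibilities.
\end{enumerate}
We have $2et^9/M=2e/t^2\le2^{-8}$.
Summing over $N$, the fraction in question is at most
$$
2^{2n/t^3}\sum_{N\ge n/(2t^3)}2^{-8N}\le2\cdot2^{-2n/t^3}\le2^{-n/t^3}.
$$
\qed

\subsection{Proof of Theorem~\ref{th:lower}}

\noindent{\em Proof of Theorem~\ref{th:lower}}:
Let $q=\lfloor\delta n\rfloor$, and let $s$ be the least integer with $M^s>\binom nq M^q$.
Choose vectors $g_z\in\mathbb F^s$ for $z\in Z$ one at a time, each outside the span of every set of at most $q-1$ earlier vectors.
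These spans cover at most $\binom nq M^q$ vectors, so the choice is possible.
Put
$$
\Lambda=\{(\langle u,g_z\rangle)_{z\in Z} \mid u\in\mathbb F^s\}.
$$
Any $q$ or fewer coordinates of a uniformly random element of $\Lambda$ are independent and uniform.
Moreover,
$$
\log_2|\Lambda|\le2\sqrt\delta\,n+(q+1)\log M\le n/(2t^3).
$$

Let $P$ be the property of being isomorphic to $G_x$ for some $x\in\Lambda$.
By Lemma~\ref{lm:count} and a union bound, for uniformly random $y\in\mathbb F^Z$ the graph $G_y$ is $\delta$-far from $P$ with probability at least $1-2^{-n/(2t^3)}\ge9/10$.
In that case it is also $\beta$-far.

We present $G_x$ to a tester as follows.
Each cell has a fixed block of vertex names, which is possible because all its prunings have the same size.
Its surviving vertices take these names in a fixed order.
Adjacency lists keep their order from $G$.
One coordinate of $x$ then identifies the vertex of $G$ with a given name, and at most $D$ further coordinates determine its adjacency list.
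So each query can be answered by reading at most $D+1$ coordinates.

A tester with at most $\beta n$ queries reads at most $(D+1)\beta n\le\delta n$ coordinates, and hence at most $q$.
It therefore accepts with the same probability whether $x$ is uniform in $\Lambda$ or uniform in $\mathbb F^Z$.
The first probability is at least $2/3$ and the second is at most $1/3+1/10$.
This is a contradiction.
\qed

\section{Testing Algorithm}

\subsection{A partitioning oracle}

We first compute a good partition locally.
The procedure below finds a fractional cover by repeated doubling, in the manner of parallel algorithms for covering programs~\cite{LN}.
It then rounds the cover by random sampling, as in \cite{Schramm} and \cite{Lovasz}.

\begin{lm}\label{lm:oracle}
Let $k\ge1$ be an integer and $0<\theta<1$.
Let $G$ have maximum degree at most $D$ and be $(k,\theta^2/D)$-hyperfinite.
There is a random partition of $V(G)$ into parts of size at most $k$ that cuts at most $4\theta n$ edges in expectation.
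The part of any given vertex can be found with $2^{O(k^2\log^2(D/\theta))}$ queries.
\end{lm}

\noindent{\em Proof}:
Let ${\cal F}$ be the family of nonempty connected vertex sets of size at most $k$.
Each vertex lies in at most $D^{2k}$ of them, since each is the vertex set of a walk of length at most $2k-2$ from that vertex.
We maintain weights $w_S$ for $S\in{\cal F}$.
The {\em load} of a vertex $v$ is $\sum_{S\ni v}w_S$, and $U$ always denotes the set of vertices whose current load is less than $1$.
Let $w_0=\theta/D^{2k+1}$ and $T=\lceil\log(1/w_0)\rceil$.\\

\noindent
\textbf{procedure} {\sc Partition}($G$)\\
\textbf{begin}\\
1 \hspace{1em} set $w_S:=w_0$ for all $S\in{\cal F}$\\
2 \hspace{1em} \textbf{repeat} $T$ times: simultaneously double every $w_S$ with $d(S)<\theta|S\cap U|$\\
3 \hspace{1em} give each $S$ an independent exponential clock of rate $w_S$\\
4 \hspace{1em} assign each vertex to the set containing it whose clock rings first\\
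\textbf{end.}\\

The parts consist of the vertices assigned to the same set.
Initially $\sum_Sw_Sd(S)\le\theta n$.
In one round, this sum grows by at most $\theta$ times the total increase in the loads of the vertices of $U$.
A load at most doubles in a round, so the increases charged to one vertex add up to at most $2$.
Hence $\sum_Sw_Sd(S)\le3\theta n$ at the end.

At the end we also have $\theta|S\cap U|\le d(S)$ for all $S\in{\cal F}$.
Otherwise, since $U$ only shrinks, $w_S$ was doubled in every round.
Then $w_S\ge1$, which contradicts $S\cap U\ne\emptyset$.
Sum this inequality over a partition into connected parts that witnesses hyperfiniteness.
This gives $|U|\le2\theta n/D$, so at most $\theta n$ edges have both ends in $U$.

For any other edge, the sets containing at least one of its ends have total rate at least $1$.
The edge is cut only if the first of these to ring contains exactly one end.
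Thus the expected number of such edges that are cut is at most $\sum_Sw_Sd(S)\le3\theta n$.

Finally, the part of $v$ depends only on the graph and the clocks within distance $O(kT)$ of $v$.
This ball can be read with $D^{O(kT)}$ queries, and $T=O(k\log(D/\theta))$.
Clocks are generated when first needed and are then remembered.
\qed

\subsection{The tester}

\begin{lm}\label{lm:tester}
Let $\theta=\epsilon/1000$.
Consider the graphs $G$ such that $G|D$ lacks at most $\epsilon n/10$ edges of $G$ and is $(k,\theta^2/D)$-hyperfinite.
On these graphs, every property has an $\epsilon$-tester with $2^{O(k^2\log^2(D/\epsilon))}$ queries.
\end{lm}

\noindent{\em Proof}:
A query to $G|D$ can be simulated by $O(D)$ queries to $G$.
Apply Lemma~\ref{lm:oracle} to $G|D$, and let $G^*$ be the graph left after deleting the cut edges.
By Markov's inequality, $\dist(G,G^*)\le\epsilon/5$ with probability at least $0.96$.

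Call an $n$-vertex graph {\em fragmented} if its degrees are at most $D$ and its components have at most $k$ vertices.
For such a graph $H$, let $\mu(H)$ be the distribution of the isomorphism type of the component of a random vertex.
By matching isomorphic components, we see that $\dist(H,H')\le D\|\mu(H)-\mu(H')\|_1$.
There are at most $L=k(D+1)^{k^2}$ types.
Hence $O(LD^2/\epsilon^2)$ sampled vertices give an estimate $\hat\mu$ with $\|\hat\mu-\mu(G^*)\|_1\le\epsilon/(10D)$, with probability at least $0.9$.

The tester accepts if some fragmented $H$ satisfies $\|\hat\mu-\mu(H)\|_1\le\epsilon/(10D)$ and is within distance $\epsilon/5$ of the property.
Suppose that both of the above events occur.
If $G$ has the property, then $H=G^*$ qualifies.
Conversely, if some $H$ qualifies, then $G$ is within distance $3\epsilon/5$ of the property.
\qed

\subsection{Proofs of Theorems~\ref{th:gap} and \ref{th:converse}}

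We need two more lemmas.
Fix an absolute constant $n_0$ such that $\log^3(\log^3n)\le\log n$ for all $n\ge n_0$.

\begin{lm}\label{lm:iterate}
Let $\C$ be hereditary and $k\ge n_0$.
Suppose that every $n$-vertex member is $(\max\{k,\log^3n\},\phi)$-hyperfinite.
Then every $n$-vertex member is $(\max\{k,\log^{(j)}n\},2j\phi)$-hyperfinite, for every $j\ge1$.
\end{lm}

\noindent{\em Proof}:
We may assume $n>k$.
Apply the hypothesis to the graph, and then to the subgraph induced by each part with more than $k$ vertices.
This cuts at most $2\phi n$ edges and leaves parts of size at most $\max\{k,\log n\}$.
Repeat this step $j$ times.
\qed

\begin{lm}\label{lm:peel}
Let $\beta=(\phi/D)^a$ and $k\ge\beta^{-2}$.
Suppose that $G$ is not $(K,\phi)$-hyperfinite, where $K=\max\{k,\log^3n\}$.
Then $G$ has an induced subgraph $H$ that is a $(K,\phi)$-expander.
It satisfies $|V(H)|>k$ and $K\ge\beta^{-1}\log|V(H)|$.
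\end{lm}

\noindent{\em Proof}:
While the current graph has a set $X$ with $|X|\le K$ and $d(X)<\phi|X|$, remove $X$.
If all vertices were removed, the removed sets would show that $G$ is $(K,\phi)$-hyperfinite.
So a $(K,\phi)$-expander remains.
The last inequality follows from $\max\{\beta^{-2},\log^3n\}\ge\beta^{-1}\log n$.
\qed\\

\noindent{\em Proof of Theorem~\ref{th:gap}}:
(a) Fix $c$, $\epsilon$ and $j$.
As observed in \cite{Ito}, if $G\in\SF(c,\gamma)$ then $G|D$ lacks at most $cn\sum_{i>D}i^{1-\gamma}$ edges of $G$.
Since $\gamma>2$, this is at most $\epsilon n/10$ for a suitable constant $D$.
Apart from isolated vertices, $G|D$ is an induced subgraph of $G$.

Apply Lemma~\ref{lm:iterate} to the members of $\C$ of maximum degree at most $D$, with $\phi$ sufficiently small.
It shows that, for large $n$, the hypothesis of Lemma~\ref{lm:tester} holds with $k=\lceil\log^{(j+2)}n\rceil$.
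The number of queries is $2^{O(k^2)}=O(\log^{(j)}n)$.

(b) By Lemma~\ref{lm:iterate} with $j=1$, there are $D$ and $\phi$ such that, for every $k$, some member of $\C$ of maximum degree at most $D$ is not $(\max\{k,\log^3n\},\phi)$-hyperfinite.
By Lemma~\ref{lm:peel}, $\C$ contains arbitrarily large graphs satisfying the hypothesis of Theorem~\ref{th:lower} with these $D$ and $\phi$.
Their induced subgraphs lie in $\C\cap\SF(D^\gamma,\gamma)$.

So, for infinitely many $m$, some property of $m$-vertex graphs needs more than $\beta m$ queries at distance $\beta$.
Take one such property for each of these $m$, let $P$ be their union, and put $\epsilon=\beta$.
\qed\\

\noindent{\em Proof of Theorem~\ref{th:converse}}:
Let $D$ be a degree bound for $\C$.
Lemma~\ref{lm:tester} gives (iii)$\Rightarrow$(ii) and the second inequality of (\ref{eq:tight}).
The implication (ii)$\Rightarrow$(i) is immediate.

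Assume (i).
Given $\phi$, put $\beta=(\phi/D)^a$ and
$$
k(\phi)=\max\{n_0,\ \beta^{-2},\ 2^{1+F(1/\beta)/\beta}\}.
$$
We claim that every member of $\C$ is $(\max\{k(\phi),\log^3n\},\phi)$-hyperfinite.
Otherwise Lemma~\ref{lm:peel} and Theorem~\ref{th:lower} give an $m>k(\phi)/2$ with
$$
\beta m<Q_\C(m,\beta)\le F(1/\beta)\,m/\log m,
$$
which contradicts the choice of $k(\phi)$.

Choose $h$ with $k(\phi)\le\tow_h(1/\phi)$ for all $\phi$.
Put $\phi_i=\epsilon/2^{i+2}$ and $s_i=\tow_{h+i}(4/\epsilon)$ for $i\ge0$.
Then $s_i\ge\tow_h(2^i\cdot4/\epsilon)\ge k(\phi_i)$.
By Lemma~\ref{lm:iterate}, every member with at most $s_{i+1}=2^{s_i}$ vertices is $(s_i,2\phi_i)$-hyperfinite.
Apply this to a given graph and then to its parts, with $i$ decreasing to $0$.
Since $\sum_i2\phi_i=\epsilon$, we obtain $\rho_\C(\epsilon)\le s_0$.
This proves (iii).

It remains to prove the first inequality of (\ref{eq:tight}), so suppose that $\C$ is additive.
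Given $\phi$, put
$$
k=\max\{n_0,\ \beta^{-2}\log(2+Q_\C(\beta))\}.
$$
Again every member is $(\max\{k,\log^3n\},\phi)$-hyperfinite.
Indeed, otherwise Lemma~\ref{lm:peel} gives a $(K,\phi)$-expander $H\in\C$ with $K\ge k$ and $|V(H)|\le2^{\beta K}$.
A suitable number of disjoint copies of $H$ has between $2^{\beta K-1}$ and $2^{\beta K}$ vertices, and satisfies the hypothesis of Theorem~\ref{th:lower}.
Hence
$$
Q_\C(\beta)>\beta2^{\beta K-1}\ge\frac\beta2\,(2+Q_\C(\beta))^{1/\beta}>Q_\C(\beta),
$$
which is impossible.

Now take $\phi=\epsilon/(2h+1)$, where $h\ge1$ satisfies $\rho_\C(\phi')\le\tow_h(1/\phi')$ for all $\phi'$.
First cut a given graph into parts of size at most $\tow_h(1/\phi)$.
Then apply Lemma~\ref{lm:iterate} with $j=h$ to each part.
At most $\epsilon n$ edges are cut, and the final parts have size at most $\max\{k,1/\phi\}=k$.
Thus $\rho_\C(\epsilon)\le k$.
For a large enough constant $b$ and all $\epsilon\le1/2$, we have $k\le\epsilon^{-b}\log(2+Q_\C(\epsilon^b))$.
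\qed

\section{Optimality of the Gap}

\subsection{Cubic graphs with many scales}

We construct cubic graphs of large girth whose cycles appear at widely separated scales.
Each scale is cheap to cut, although cutting all of them is expensive.
We write $|B|$ for the number of vertices of $B$.

\begin{lm}\label{lm:lift}
For every integer $R\ge3$ there is an $h$ such that, for all sufficiently large integers $g$, there is a cubic graph $B$ with the following properties.
\begin{itemize}
\item[(i)] The girth of $B$ exceeds $g$, and $|B|\le\tow_h(g)$.
\item[(ii)] For every integer $b\ge1$, every $m$-vertex subgraph of $B$ is $(\max\{27b^3,\log^3m\},\ 2/R+1/b)$-hyperfinite.
\end{itemize}
\end{lm}

\noindent{\em Proof}:
Fix a simple cubic graph $B_0$ of girth at least $R$, with edges $e_1,\ldots,e_T$, and let $g\ge|B_0|$.
We construct successive covering graphs $B_1,\ldots,B_T$ and put $B=B_T$.
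An edge of any of them has {\em color} $i$ if it projects to $e_i$.
Let $g_1=g$, and $g_i=2^{|B_{i-1}|}$ for $i\ge2$.

To construct $B_i$, orient the edges of $B_{i-1}$, and associate a separate letter with each edge of color at least $i$.
Let $\Gamma$ be a finite group generated by these letters in which no nonempty reduced word of length at most $g_i$ is the identity.
To obtain $\Gamma$, let each letter act by right multiplication on the ball of radius $g_i$ in the free group, and extend this partial injection to a permutation of the ball.
With $s$ letters, we get $|\Gamma|\le((2s+1)^{g_i})!$.

Give each edge $e$ of color less than $i$ the value $\sigma_e=1$, and give each other edge its letter as its value $\sigma_e$.
The graph $B_i$ has vertex set $V(B_{i-1})\times\Gamma$.
For each oriented edge $e=uv$ and each $\tau\in\Gamma$, it has an edge from $(u,\tau)$ to $(v,\tau\sigma_e)$.
Each step increases the size by a tower of bounded height, so $|B|\le\tow_h(g)$ with $h=O(T)$.

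A cycle of $B_i$ of length at most $g_i$ uses only colors less than $i$.
Otherwise its word is nonempty and equals the identity, so two consecutive letters cancel.
The group coordinate does not change between these two letters, and so the cycle uses one edge twice.
In particular $B_1$ has girth greater than $g_1$, and the sequence $g_i$ is increasing.

Later steps only make disjoint copies of the subgraph formed by the colors at most $i$.
This gives two facts about $B$, the first by downward induction on $i$.
\begin{itemize}
\item[(A)] Every cycle of length at most $g_i$ uses only colors less than $i$.
\item[(B)] The components formed by the colors less than $i$ have at most $\log g_i$ vertices.
\end{itemize}
Fact (A) with $i=1$ completes the proof of (i).

For (ii) it suffices to consider a connected subgraph $H$ with $m$ vertices.
If $m\le g_1$, then $H$ is a tree and we delete nothing at this stage.
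Otherwise let $i$ be the largest index with $g_i<m$, and delete the edges of color $i$.
Distinct vertices of $B$ above the same vertex of $B_0$ are at distance at least $R$.
Consider the vertices of $H$ above one fixed end of $e_i$.
Their balls of radius $\lceil R/2\rceil-1$ in $H$ are disjoint, and each has at least $R/2$ vertices.
Hence at most $2m/R$ edges are deleted.

If $i<T$, then $m\le g_{i+1}$, so by (A) the cycles of $H$ use no color greater than $i$.
Thus all remaining cycles use only colors less than $i$.
By (B), every 2-edge-connected component now has at most $\log m$ vertices.
Contracting these components gives a forest of maximum degree at most $3\log m$.

Root its trees, and repeatedly cut off a minimal rooted subtree with at least $b$ nodes.
This deletes at most $m/b$ edges and leaves trees with at most $3b\log m$ nodes.
The corresponding parts of $H$ have at most $3b\log^2m\le\max\{27b^3,\log^3m\}$ vertices.
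\qed

\subsection{Proof of Theorem~\ref{th:optimal}}

\noindent{\em Proof of Theorem~\ref{th:optimal}}:
For each $R\ge3$, we choose a large $g=g(R)\ge R$ below.
By Lemma~\ref{lm:lift}, take a graph $B_R$ of girth greater than $g$, and then a graph $B'_R$ of girth greater than $|B_R|$.
Let $\C$ consist of the graphs each of whose components is isomorphic to a subgraph of some $B_R$ or $B'_R$.
This class is additive and subgraph-closed.

Fix $\phi$.
For $R\ge4/\phi$, Lemma~\ref{lm:lift}(ii) applies with $b=\lceil2/\phi\rceil$.
The finitely many graphs with smaller $R$ have bounded size.
So the hypothesis of Lemma~\ref{lm:iterate} holds for every $\phi$, and $\C$ is log-hyperfinite.
It is not hyperfinite, since cutting a cubic graph into parts smaller than its girth leaves a forest and so deletes at least $n/2$ edges.

Put $n=|B_R|\,|B'_R|$.
Let $G$ consist of $|B'_R|$ copies of $B_R$, and let $G'$ consist of $|B_R|$ copies of $B'_R$.
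Every common subgraph of $G$ and $G'$ is a forest, because the girth of $G'$ exceeds the component size of $G$.
Hence $\dist(G,G')\ge1$.

Name the vertices and order the adjacency lists uniformly at random.
Consider an algorithm with at most $q=\lfloor g/20\rfloor$ queries, which sees at most $2q$ vertices.
Whenever it uses a name that it has not seen, that name belongs to a uniformly random unseen vertex.
The probability that such a vertex ever lies within distance $2q+1$ of an earlier one is at most $4q^2\,3^{2q+2}/(n-2q)$.
This tends to $0$ as $g\to\infty$, since $n\ge2^{g/2}$.
Outside this event, the algorithm explores disjoint, nonadjacent subtrees, and its answers are distributed as in disjoint infinite cubic trees.
This holds for both $G$ and $G'$.
So, for large $g$, the algorithm cannot test isomorphism to $G$, and $Q_\C(n,1/2)>q$.

Finally, $n\le\tow_{2h+2}(g)$, where $h$ depends only on $R$.
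Thus $f(n)=O(\log^{(2h+3)}n)=O(\log g)$, with a constant depending only on $f$ and $R$.
Choosing $g(R)$ large enough makes $f(n)\le q$.
\qed

\section{Summary and future work}

On the scale-free members of a hereditary class with exponent greater than two, universal testing takes either fewer queries than any iterated logarithm or a linear number of queries.
Log-hyperfiniteness decides which case occurs (Theorem~\ref{th:gap}), and the gap cannot be widened (Theorem~\ref{th:optimal}).
For bounded degree and elementary dependence on $\epsilon$, the hypothesis of Newman and Sohler is necessary as well as sufficient (Theorem~\ref{th:converse}).

Two questions remain.
First, our proof does not exclude a hereditary class of bounded degree that is not hyperfinite and still has $Q_\C(\epsilon)<\infty$ for all $\epsilon$.
Such a class would have to be non-additive, with non-elementary $Q_\C$.
Second, when hubs meet a constant fraction of the edges, log-hyperfiniteness is still necessary for sublinear universal testing, but the gap no longer holds.
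It would be interesting to classify the hereditary classes in that regime.

\end{document}
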